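\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\A}{\mathrm A}
\newcommand{\K}{\mathcal K}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\bd}{\mathrm{bd}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The isodiametric inequality for planar bisections]{A short proof of the isodiametric inequality for planar bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ca\~nete and Gonz\'alez Merino proved that a planar convex body which can be cut by a curve into two pieces of diameter at most one has area at most $2\arctan(3/4)$, and that only one body attains this value.

In this note we give a short and self-contained proof of the inequality and of its equality case. It rests on the fact that the midline of a trapezoid has the average length of the two bases, and it uses no symmetrization.
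\end{abstract}

\maketitle

\section{Introduction}

A farmer wants to split a convex field with a single fence, so that no two points of the same plot are more than one kilometre apart. How large can the field be? The answer is about $1.287$ square kilometres, and we will see that it can be found by measuring the field along lines parallel to a straight fence, two lines at a time.

We write $\K^2$ for the set of planar \emph{convex bodies} (compact convex sets with interior points), and $\A$, $\D$ for area and diameter. A \emph{bisection} of $K\in\K^2$ is a pair $(K_1,K_2)$ of closed sets such that
\begin{itemize}
\item[(i)] $K_1\cup K_2=K$,
\item[(ii)] $K_1\cap K_2$ is a simple arc which meets the boundary of $K$ exactly at its two endpoints.
\end{itemize}
The arc need not be straight, and the two pieces may have different areas. With $\mathcal B(K)$ the set of bisections of $K$, put
\[
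\D_B(K):=\inf_{(K_1,K_2)\in\mathcal B(K)}\max\{\D(K_1),\D(K_2)\}.
\]
Among the endpoints and the midpoint of a longest segment in $K$, two lie in the same piece, so $\D_B(K)\geq\D(K)/2>0$.

Inequalities between the areas and the diameters of the pieces were studied by Cerd\'an, Miori and Segura Gomis \cite{CMS}, and by Miori, Peri and Segura Gomis \cite{MPS}. The body
\[
Q=\left\{(x,y)\in\R^2:\ |x|\leq\frac1{\sqrt5},\ \ \Big(|x|+\frac1{\sqrt5}\Big)^2+y^2\leq1\right\}
\]
appears in \cite{MPS}, whose results imply that it is optimal for bisections by line segments into pieces of equal area (see \cite[Prop.~1.1]{CG}). Ca\~nete and Gonz\'alez Merino removed both restrictions, obtaining the following counterpart of Bieberbach's inequality $\A(K)\leq\frac\pi4\D(K)^2$ \cite{Bi}.

\begin{theorem}[{\cite[Th.~1.2]{CG}}]\label{th:main}
Every $K\in\K^2$ satisfies
\begin{equation}\label{eq:main}
\frac{\A(K)}{\D_B(K)^2}\leq2\arctan\frac34.
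\end{equation}
Equality holds if and only if $K=Q$, up to dilations and rigid motions.
\end{theorem}

The proof in \cite{CG} first reduces the problem to a minimizing bisection by a line segment. That segment is then moved until the two pieces have the same diameter. An extremal body is obtained from Blaschke's selection theorem, and it is given an axis of symmetry by Steiner symmetrization. Supporting lines at the ends of the segment enclose this body in a region depending on two parameters. After a discussion of the slope of these lines, the region is compared with a truncated lens, whose area is finally maximized.

We keep the two ends of that argument, namely the straight cut and the optimization over truncated lenses, and include short proofs of both. Everything in between is replaced by one observation. Suppose that a chord of length $2a$ cuts $K$ into two pieces of diameter at most $1$, and let $f(y)$ be the length of the parallel section of $K$ at signed distance $y$ from it. Then
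\[
f(y)+f(-y)\leq\max\{4a,1\}.
\]
Integration now compares the area of $K$ directly with that of a truncated lens, or with $1$ if the chord is short. Since $K$ is never modified, the equality case can be read off from the same estimate. Only elementary convexity and one-variable calculus are needed.

For related work, we refer to \cite{CS} on the minimizing bisections of centrally symmetric bodies, and to \cite{CFM} on divisions into several pieces by hyperplanes. The paper \cite{CG} also contains isominwidth and reverse inequalities, which we do not treat here.

Section~\ref{sec:segments} provides the straight cut, and Section~\ref{sec:ineq} contains the proof of Theorem~\ref{th:main}.

\subsection*{Notation}
The boundary and the convex hull of a bounded set $S\subset\R^2$ are $\bd(S)$ and $\conv(S)$; recall that $\D(\conv(S))=\D(S)$. The \emph{section} of $S$ at height $y$ is $S\cap(\R\times\{y\})$, and an empty section has length $0$. Results of \cite{CG} are numbered as in its arXiv version.

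\section{Minimizing bisections}\label{sec:segments}

The next lemma corresponds to \cite[Lemmas~2.1 and~2.2]{CG}. We prove it by taking a limit of lines rather than of sets.

\begin{lemma}\label{lem:line}
Let $K\in\K^2$. Some line through the interior of $K$ cuts it into two convex bodies of diameter at most $\D_B(K)$.
\end{lemma}

\begin{proof}
Take a bisection $(K_1,K_2)$ with $\max\{\D(K_1),\D(K_2)\}=\rho$. Let $L$ be the line through the endpoints of its arc, and let $H$ be either open half-plane bounded by $L$. The set $H\cap\bd(K)$ is connected (or empty) and misses $K_1\cap K_2$, so it lies in one of the closed sets $K_i$. Each point of $H\cap K$ belongs to a segment parallel to $L$ with endpoints in $H\cap\bd(K)$, whence $H\cap K\subset\conv(K_i)$. Thus two points of $K$ strictly on the same side of $L$ are at distance at most $\rho$.

Now choose bisections with $\rho_n\to\D_B(K)$. Their lines $L_n$ all meet the compact set $K$, so after passing to a subsequence they converge to a line $L_\infty$. Two points of $K$ strictly on the same side of $L_\infty$ are strictly on the same side of $L_n$ for large $n$, and so their distance is at most $\D_B(K)$. If $L_\infty$ meets the interior of $K$, we take closures and are done. Otherwise the interior of $K$ lies on one side of $L_\infty$, so $\D(K)\leq\D_B(K)$ and any line through the interior will do.
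\end{proof}

\section{The isodiametric inequality}\label{sec:ineq}

For $0<a\leq1/2$, the closed unit disks centered at $(\pm a,0)$ intersect in a lens $\Lambda_a$, which we truncate to obtain a body $Q_a$:
\[
\Lambda_a=\{(x,y):(|x|+a)^2+y^2\leq1\},\qquad Q_a=\Lambda_a\cap\{|x|\leq a\}.
\]
When $a=1/\sqrt5$ we have $Q_a=Q$, and the lens is given by $(|x|+a)^2+y^2\leq5a^2$. In that case the \emph{cap} $C=\Lambda_a\cap\{y\geq a\}$ satisfies
\begin{equation}\label{eq:cap}
[-a,a]\times\{a\}\subset C\subset[-a,a]\times[a,2a],\qquad Q=C\cup[-a,a]^2\cup(-C);
\end{equation}
see Figure~\ref{fig}. We first check two known properties of $Q$ \cite{CG,MPS}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}[xslant=0.2]
\filldraw[fill=black!12] (-0.964,-1)--(0.964,-1)--(1.591,1)--(-1.591,1)--cycle;
\draw[thick] (0,0.4) circle (1.7);
\draw[thick] (-1.652,0)--(1.652,0);
\node[above] at (0,1) {$f(y)$};
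\node[above] at (0,0) {$2a$};
\node[above] at (0,-1) {$f(-y)$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\filldraw[fill=black!12] (1,1) arc (26.565:63.435:2.236) arc (116.565:153.435:2.236) -- cycle;
\filldraw[fill=black!12] (-1,-1) arc (206.565:243.435:2.236) arc (296.565:333.435:2.236) -- cycle;
\draw (-1,-1) rectangle (1,1);
\draw[dashed] (1,-1) arc (-26.565:26.565:2.236);
\draw[dashed] (-1,1) arc (153.435:206.565:2.236);
\draw[thick] (-1,0)--(1,0);
\fill (-1,0) circle (1.5pt);
\fill (1,0) circle (1.5pt);
\node[above] at (0,0) {$2a$};
\node at (0,1.4) {$C$};
\node at (0,-1.4) {$-C$};
\end{scope}
\end{tikzpicture}
\caption{Left: two opposite sections span a trapezoid whose midline lies in the cut. Right: the body $Q$ inside its lens.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:Q}
\leavevmode
\begin{enumerate}
\item[(i)] $\A(Q_a)\leq2\arctan(3/4)$ for $0<a\leq1/2$, with equality if and only if $a=1/\sqrt5$.
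\item[(ii)] $\D_B(Q)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\A(Q_a)=4\int_a^{2a}\sqrt{1-t^2}\,dt$. Its derivative with respect to $a$ is $4\big(\sqrt{4-16a^2}-\sqrt{1-a^2}\big)$, which has the sign of $1-5a^2$. So the maximum is attained only at $a=1/\sqrt5$, and it equals
\[
2\Big[\arcsin t+t\sqrt{1-t^2}\Big]_{1/\sqrt5}^{2/\sqrt5}=2\Big(\arctan2-\arctan\frac12\Big)=2\arctan\frac34.
\]

(ii) Let $a=1/\sqrt5$. By \eqref{eq:cap}, the upper half of $Q$ is the convex hull of $C$ and the points $(\pm a,0)$. The cap $C$ lies in a rectangle with diagonal $\sqrt5\,a=1$, and the points $(\pm a,0)$ are within distance $1$ of every point of $Q$. Hence the upper half has diameter at most $1$, and by symmetry so does the lower half.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Dilate $K$ so that $\D_B(K)=1$, and cut it as in Lemma~\ref{lem:line}. Choose coordinates in which the cut is $[-a,a]\times\{0\}$, so that $0<a\leq1/2$. The points $(\pm a,0)$ belong to both pieces, and therefore $K\subset\Lambda_a$. Let $f(y)$ and $g(y)$ be the lengths of the sections of $K$ and $\Lambda_a$ at height $y$. Then $f\leq g$, and $g$ is even and vanishes for $|y|\geq1$. We claim that
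\begin{equation}\label{eq:key}
f(y)+f(-y)\leq\max\{4a,1\}\qquad\text{for every }y>0.
\end{equation}
Indeed, if both sections of $K$ are non-empty, they span a (possibly degenerate) trapezoid contained in $K$. Its midline has length $(f(y)+f(-y))/2$ and lies in the cut, so the sum is at most $4a$. If one section is empty, the sum is at most $1$, because the other section lies in a single piece.

If $a\leq1/4$, then \eqref{eq:key} gives
\[
\A(K)=\int_0^1\big(f(y)+f(-y)\big)\,dy\leq1<\frac\pi3=2\arctan\frac1{\sqrt3}<2\arctan\frac34.
\]
If $a>1/4$, then \eqref{eq:key} and $f\leq g$ give
\begin{equation}\label{eq:compare}
\A(K)=\int_0^1\big(f(y)+f(-y)\big)\,dy\leq\int_0^1 2\min\{2a,g(y)\}\,dy=\A(Q_a),
\end{equation}
and Lemma~\ref{lem:Q}(i) completes the proof of \eqref{eq:main}. By both parts of Lemma~\ref{lem:Q}, equality holds for $Q$.

Conversely, suppose that equality holds for $K$. Then $a=1/\sqrt5$, and the two integrands in \eqref{eq:compare} agree almost everywhere. For $y\geq a$ we have $g(y)\leq2a$ by \eqref{eq:cap}, so $f(y)=f(-y)=g(y)$ for almost every such $y$. As $K$ is a closed subset of $\Lambda_a$, it must contain both caps $C$ and $-C$. It therefore contains their convex hull, which is $Q$ by \eqref{eq:cap}. The convex bodies $Q\subset K$ have the same area, and so $K=Q$.
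\end{proof}

\begin{remark}
Short cuts do have to be set apart, since the comparison $\A(K)\leq\A(Q_a)$ can fail for them. Any chord cuts a disk of diameter $1$ into pieces of diameter at most $1$, while $\A(Q_a)\leq4a$ tends to $0$ with $a$.
\end{remark}

\begin{remark}
The step of \cite{CG} closest to \eqref{eq:key} is a half-turn about an endpoint of the cut, which also matches the heights $y$ and $-y$. There it is applied to a region enclosing the symmetrized body. It requires a lower bound on the slope of a supporting line, which is why the diameters of the pieces are first made equal. In \eqref{eq:key}, a section with no partner on the other side is simply bounded by $1$, and this makes those preparations unnecessary.
\end{remark}

\end{document}
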